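\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dlog}{dlog}
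\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Og}{\mathcal{O}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\eps}{\varepsilon}

\title{Witt vectors and a formula for Edixhoven's jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a complete discretely valued field whose residue field is algebraically closed of characteristic $p>0$. We give a formula for the jumps of Edixhoven's filtration of an algebraic torus over $K$ in terms of its character lattice, with no restriction on the ramification or on the characteristic of $K$. The formula counts leading terms of Galois-invariant Witt vectors, and it holds equally for Abelian varieties with potentially ordinary reduction. This answers a question of Overkamp-Vanni for tori; we also answer it for the unipotent groups attached to Galois representations over $\F_p$. As an application, we show that Tate-Nakayama duality preserves depth for every torus over a local function field, if depth is measured by Néron models on one side and by a twisted Brylinski-Kato filtration on the other. We also exhibit tori with the same lattice and the same ramification filtration whose jumps differ.
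\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be a complete discretely valued field with ring of integers $\Og_K$ and algebraically closed residue field $k$ of characteristic $p>0$. For $d$ prime to $p$, write $K(d)$ for the extension of $K$ of degree $d$. If $G$ is a semiabelian variety or a commutative wound unipotent group over $K$, then $G\times_KK(d)$ has a Néron lft-model $\mathscr{G}(d)$; we put $\mathscr{G}:=\mathscr{G}(1)$. By comparing these models, Edixhoven \cite{Ed} obtained a decreasing filtration of $\mathscr{G}_k$ indexed by $\Z_{(p)}\cap[0,1]$. The places where its dimension drops are the \emph{jumps} of $G$. We view them in $\R/\Z$, and for $s\in\R$ we write $\mu_G(s)$ for the multiplicity of the class of $s$ as a jump.

Formulas for the jumps have been obtained in the following situations:
\begin{enumerate}
\item $G$ is a tamely ramified semiabelian variety \cite{Ed,HNII};
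\item $G$ is the Jacobian of a curve of index one \cite{HN,EHN};
\item $G$ is an induced torus \cite{Ov}, or is built from induced tori by sequences which stay exact on Néron models (see \cite[Example 6.7 and Section 8]{OV}).
\end{enumerate}
For an arbitrary torus, Halle and Nicaise computed the sum of the jumps \cite[Proposition 7.1.1.3]{HN}, and Overkamp and Vanni recently proved that each jump is rational \cite[Theorem A]{OV}. The latter proof bounds an infinitesimal group scheme by intersection theory and then applies the pigeonhole principle, so it does not say which rational numbers occur. In \cite[Remark 6.19]{OV}, they ask how the jumps of a torus depend on its character lattice, and how those of a unirational unipotent group depend on its dual Galois module.

The purpose of this article is to give such a formula. Let $v$ be the valuation of $K^{\sep}$ with $v(K^\times)=\Z$. By a \emph{lattice} we mean a free $\Z_p$-module $X$ of finite rank on which $\Gal(K^{\sep}/K)$ acts through a finite quotient. Put
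$$C_m(X):=\big(X\otimes_{\Z_p}W_m(K^{\sep})\big)^{\Gal(K^{\sep}/K)}.$$
As in the work of Brylinski \cite{Bry} and Kato \cite{Kato}, the \emph{level} of a Witt vector is
$$\lev(a_0,\dots,a_{m-1}):=\max_i\big(-p^{m-1-i}v(a_i)\big).$$
The level of an element of $C_m(X)$ is the largest level of its coordinates in a basis of $X$. Let $\fil_s$ and $\fil_{<s}$ consist of the elements of level $\le s$ and $<s$, respectively, and define
$$h_{X,m}(s):=\ell_{W(k)}\big(\fil_sC_m(X)/\fil_{<s}C_m(X)\big),\qquad h_X(s):=\sup_m h_{X,m}(s).$$

A semiabelian variety $G$ has \emph{potentially ordinary reduction} if, over some finite Galois extension $L$ of $K$, it has semiabelian reduction with ordinary Abelian part. The formal group of the Néron model over $\Og_L$ is then a formal torus. Its character module is a lattice $X(G)$, the same one that Chai and Kappen use to study the base change conductor \cite{CK}. For a torus $T$ we have $X(T)=X^\ast(T)\otimes\Z_p$.

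\begin{customthm}{A}\textup{(Theorems \ref{wittthm} and \ref{mainthm})}
Let $G$ be an algebraic torus over $K$ or, more generally, a semiabelian variety with potentially ordinary reduction. Put $X:=X(G)$. Then
$$\mu_G(s)=h_X(s)-h_X(s/p)\qquad\text{for every real number }s>0.$$
Moreover, $h_X(s)=h_{X,m}(s)$ as soon as $p^m>[L:K](s+\delta)$, where $\delta$ is the valuation of the different of $L/K$.
\end{customthm}

Since only $0<s\le1$ is needed, all jumps are read off from Witt vectors of one explicit finite length. As $h_X$ is supported on $v(L^\times)$, we recover the rationality theorem of \cite{OV} for tori. In the other direction, Theorem A says that $h_X(s)-h_X(s/p)$ is periodic for $s>0$, which is not apparent from the definition.

The field $L$ cannot be removed from the formula. In Proposition \ref{multinormprop} we compute the jumps of a family of multinorm tori in closed form. It contains tori with the same Galois group, the same lattice and the same ramification filtration, but different jumps.

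Our main application is to local class field theory. Let $T$ be a torus over a local field $K_0$. The Langlands correspondence for $T$ preserves depth if $T$ is tamely ramified \cite[\S7.10]{Yu}, but with the usual definitions this fails already for wildly ramified induced tori \cite{AP,MP}. Mishra \cite{Mi} restores it by defining the depth of a parameter as a supremum over all maps from induced tori to $T$. We work with the filtration $T(K_0)_{r+}$ given by congruence subgroups of Néron models over tame extensions, and we determine its dual explicitly. In characteristic $p$, Artin-Schreier-Witt theory attaches to each $a\in C_m(X(T))$, formed over $K_0$, a class $\psi_a\in H^2(K_0,X^\ast(T))$. Every $p$-primary class arises in this way.

\begin{customthm}{B}\textup{(Theorem \ref{depththm})}
Let $T$ be any torus over $K_0=\F_q(\!(t)\!)$ and let $r\ge0$. Under the Tate-Nakayama pairing, a $p$-primary class in $H^2(K_0,X^\ast(T))$ annihilates $T(K_0)_{r+}$ if and only if it equals $\psi_a$ for some $a$ of level at most $r$.
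\end{customthm}

For $T=\Gm$ this is Brylinski's theorem \cite{Bry}. Finally, suppose $\operatorname{char}K=p$, and let $H$ be a finite-dimensional continuous representation of $\Gal(K^{\sep}/K)$ over $\F_p$. Let $G_H$ be the Galois twist of a power of $(\Res_{K^{1/p}/K}\Gm)/\Gm$ whose dual module is $H$. Define $h_H$ like $h_{X,1}$, with $H$ in place of $X$.

\begin{customthm}{C}\textup{(Theorem \ref{unipthm})}
We have $\mu_{G_H}(s)=h_H(ps)-h_H(s)$ for all $s\in\R$.
\end{customthm}

We do not obtain a formula for Abelian varieties whose reduction is not potentially ordinary, nor for unirational unipotent groups other than the $G_H$. Theorem A holds in both equal and mixed characteristic, whereas Theorem B is proved in equal characteristic only.

\section{Background}

Let $t$ be a uniformiser of $K$. Whenever a lattice is under discussion, $L$ denotes a finite Galois extension of $K$ through whose group $\Gamma$ the action factors. We write $P\subseteq\Gamma$ for the wild inertia subgroup, and put
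$$e:=\#\Gamma,\qquad n:=\#P,\qquad K':=L^P,\qquad \Lambda:=v(L^\times)=\tfrac1e\Z,\qquad \delta:=v(\mathfrak{D}_{L/K}).$$
For $r\in\Lambda$, let $q(r)$ be the $p$-part of the denominator of $r$. This is the smallest power of $p$ such that $q(r)r\in v(K'^\times)$.

\subsection{Jumps and norms}

A \emph{norm} on a finite-dimensional $K$-vector space $M$ is a map $\nu\colon M\to\R\cup\{\infty\}$, infinite only at $0$, with $\nu(u+u')\ge\min(\nu(u),\nu(u'))$ and $\nu(xu)=v(x)+\nu(u)$ for $x\in K$. We put $\gr^r(M,\nu):=\{\nu\ge r\}/\{\nu>r\}$. Since $K$ is complete and discretely valued, $\nu$ has an orthogonal basis. Hence $\dim_k\gr^r(M,\nu)$ depends only on $r$ modulo $\Z$, and its sum over $\R/\Z$ is $\dim_KM$. These dimensions are additive in short exact sequences, if subspace and quotient carry the induced norms.

We extend $\nu$ to $M\otimes_KK(d)$ by requiring an orthogonal basis to stay orthogonal. This is the only $\Gal(K(d)/K)$-invariant norm extending $\nu$, because the eigenspaces $t^{i/d}M$ are mutually orthogonal for any invariant norm.

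\begin{lemma}\label{normlem}
Suppose that $\nu$ is a norm on $\Lie G$ such that $\Lie\mathscr{G}(d)=\{\nu\ge0\}$ inside $\Lie G\otimes_KK(d)$ for all $d$ prime to $p$. Then $\mu_G(s)=\dim_k\gr^s(\Lie G,\nu)$ for all $s$.
\end{lemma}
\begin{proof}
Take an orthogonal basis $(u_i)$ with $j_i:=\nu(u_i)\in[0,1)$. Then $\Lie\mathscr{G}(d)$ has the basis $t^{-\lfloor dj_i\rfloor/d}u_i$. The $d$-jumps are the exponents of the elementary divisors of $\Lie\mathscr{G}\otimes\Og_{K(d)}\subseteq\Lie\mathscr{G}(d)$, and the jumps are the limits of the $d$-jumps divided by $d$ (see \cite[Propositions 2.3(ii) and 2.6]{OV}). So the $d$-jumps are the $\lfloor dj_i\rfloor$ and the jumps are the $j_i$.
\end{proof}

\subsection{Valuations on Witt vectors}

We write $W_\infty=W$ for $p$-typical Witt vectors, with Frobenius $F$, Verschiebung $V$ and Teichmüller map $[\,\cdot\,]$. The ring $W(L)$ is a $W(k)$-algebra through the canonical section of $W(\Og_K)\to W(k)$, which commutes with $F$. For $1\le m\le\infty$, put
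$$v_m(a_0,a_1,\dots):=\inf_{i<m}p^{-i}v(a_i).$$
The Witt polynomials are isobaric, so $v_m(a\pm b)\ge\min(v_m(a),v_m(b))$ and $v_m(ab)\ge v_m(a)+v_m(b)$. We also have $v_m([x]a)=v(x)+v_m(a)$ and $v_{m+1}(Va)=v_m(a)/p$. We extend $v_m$ to $X\otimes W_m(L)$ by taking the minimum over the coordinates. Thus $\lev=-p^{m-1}v_m$ for finite $m$, and $V$ preserves the level. For $r\in\R$, define
\begin{gather*}
W^{\ge r}:=\{a\in W(L): v_\infty(a)\ge r\},\\
W^{>r}:=\{a\in W(L): v_m(a)>r\text{ for all }m<\infty\},\qquad \cW_r:=W^{\ge r}/W^{>r}.
\end{gather*}
Note that an element of $W^{>r}$ may have $v_\infty=r$. We call the image of $a\in W^{\ge r}$ in $\cW_r$ its \emph{leading term}.

\begin{lemma}\label{wittlem}
\begin{enumerate}[(i)]
\item For $r\in\Lambda[1/p]$, the $W(k)$-module $\cW_r$ is free of rank one, $P$ acts trivially on it, and $V\colon\cW_{pr}\to\cW_r$ is injective.
\item If $r=v(x)$ with $x\in L^\times$, then $[x]$ generates $\cW_r$, and $V(\alpha[x^p])=pF^{-1}(\alpha)[x]$ in $\cW_r$ for $\alpha\in W(k)$. The image of $W(K')\cap W^{\ge r}$ in $\cW_r$ is $q(r)\cW_r$.
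\item If $r\in\Lambda$, $f\in W^{>r}$ and $g\in W^{>0}$, then $p^m(v_m(fg)-r)\to\infty$ as $m\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Multiplication by $[x]$ identifies $\cW_0=W(\Og_L)/W(\mathfrak{m}_L)=W(k)$ with $\cW_{v(x)}$. We have $\sigma x/x\equiv1$ modulo $\mathfrak{m}_L$ for $\sigma\in P$, and $V(\alpha[x^p])=[x]V(\alpha)$. Injectivity of $V$ is clear from the components. If $r\notin\Lambda$, then $V\colon\cW_{pr}\to\cW_r$ is also surjective, since $v(a_0)\ge r$ forces $v(a_0)>r$. The same remark applied to $K'$ shows that, for $r\in\Lambda$ and $q(r)=p^b$, the image of $W(K')\cap W^{\ge r}$ is $V^b\cW_{p^br}=p^b\cW_r$. This proves (i) and (ii).

For (iii) we may assume $r=0$. Fix $l\ge1$ and put $j:=m-l$. Write $f=f'+V^jf''$, where $f'$ consists of the first $j$ components of $f$ followed by zeros, and similarly for $g$. Then $v_\infty(f'),v_\infty(g')\ge1/(ep^j)$. The remaining term of $fg$ is $V^jf''\cdot V^jg''=V^j(p^jf''g'')$, and
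$$v_m\big(V^j(p^jf''g'')\big)\ge p^{-j}v_l(p^j)\ge p^{-j}\lfloor j/l\rfloor\, v_l(p^l).$$
Since $p^l=0$ in $W_l(k)$, we have $v_l(p^l)>0$. Hence $p^mv_m(fg)\ge p^l/e$ for all large $m$, and $l$ was arbitrary.
\end{proof}

\subsection{Outline of the proof}

Let $X=X(G)$ and let $Y$ be the dual lattice. The proof of Theorem A has three steps.
\begin{enumerate}
\item The Lie algebra of the Néron model consists of the first components of the invariant elements of $Y\otimes W(\Og_L)$. This expresses $\mu_G$ through Witt vectors of infinite length with coefficients in $Y$. What remains is a duality between these and truncated Witt vectors with coefficients in $X$.
\item The essential case is $X^P=0$. Then invariant vectors of infinite length have vanishing leading term. They do have a secondary leading term, which is a linear form on $H^1(\Gamma,X\otimes\cW_{-r})$. If $\lambda(r)$ is the length of the common kernel of these forms, we prove
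$$\lambda(pr)-\lambda(r)\le\mu_G(r)\qquad\text{and}\qquad h_X(s)\le\lambda(ps).$$
\item The mean values of $\mu_G$ and $h_{X,m}$ are known from the rank of $X$. They force the first inequality to be an equality, and the second to be an equality on average. An estimate for lifting invariant vectors shows that $h_X$ is $p$-adically locally constant at every \emph{positive} $s$, which gives equality at each such $s$.
\end{enumerate}

\section{Invariant Witt vectors}

Let $X$ be a lattice. We have $C_m(X)=(X\otimes W_m(L))^\Gamma$, and $C_1(X)$ is a $K$-vector space of dimension $\rk X$ by Galois descent. We also allow $m=\infty$, and put $C(X)^{\ge r}:=(X\otimes W^{\ge r})^\Gamma$. For $u\in C_1(X)$, define
$$\nu_m(u):=\sup\{v_m(a): a\in C_m(X),\ a_0=u\},\qquad \nu:=\nu_\infty.$$

\begin{lemma}\label{liftlem}
Let $m<\infty$.
\begin{enumerate}[(i)]
\item Every $a\in C_m(X)$ lifts to some $c\in C_\infty(X)$ with $v_\infty(c)\ge v_m(a)-\delta/p^{m-1}$. If $P$ acts trivially on $X$, one can achieve $v_\infty(c)=v_m(a)$.
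\item The functions $\nu_m$ and $\nu$ are norms on $C_1(X)$, and $\nu\le\nu_m\le\nu+\delta/p^{m-1}$. If $P$ acts trivially on $X$, they all equal $v$.
\item The map $C(X)^{\ge r}\to\{u\in C_1(X):\nu(u)\ge r\}$ is surjective for all $r\in\R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\theta\in L$ of trace $1$ with $v(\theta)\ge-\delta$. Put $\rho:=v_m(a)$, and let $\tilde a\in X\otimes W_{m+1}(L)$ be obtained by appending a zero to each coordinate of $a$. Then $\sigma\tilde a-\tilde a=V^m\eta(\sigma)$ for a cocycle $\eta\colon\Gamma\to X\otimes L$ with $v(\eta(\sigma))\ge p^m\rho$. The element $z:=\sum_\tau\tau(\theta)\eta(\tau)$ satisfies $\sigma z-z=-\eta(\sigma)$. So $\tilde a+V^mz$ is invariant and has $v_{m+1}\ge\rho-\delta/p^m$. Iterating gives (i), because $\sum_{i\ge m}p^{-i}\le p^{1-m}$. If $P$ acts trivially, use $K'$ in place of $L$ and $\theta=1/[K':K]$. Claim (ii) follows, using multiplication by Teichmüller elements for homogeneity.

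For (iii), let $\nu(u)\ge r$. Let $S_m$ be the set of $c\in X\otimes W^{\ge r}$ which lift $u$ and are invariant modulo $V^m$. It is non-empty, since $\nu_m(u)\ge r$ and $v_m$ has discrete values. The $W(k)$-module $X\otimes W^{\ge r}$ is an inverse limit of modules of finite length, hence linearly compact. The $S_m$ form a decreasing chain of closed cosets in it, so they have a common element.
\end{proof}

\begin{definition}
We put $\mu_X(r):=\dim_k\gr^r(C_1(X),\nu)$. If $f$ is a function on $\R$ with discrete support, its \emph{mean} is $\lim_{R\to\infty}R^{-1}\sum_{0<s\le R}f(s)$.
\end{definition}

The mean of $\mu_X$ is $\rk X$. In the exact sequence
$$0\to C_{m-1}(X)\xrightarrow{V}C_m(X)\to C_1(X)\to0,$$
the level induces the level on the left and $-p^{m-1}\nu_m$ on the right. Therefore
\begin{equation}\label{hsum}
h_{X,m}(s)=\sum_{i=1}^m\dim_k\gr^{-s/p^{i-1}}(C_1(X),\nu_i).
\end{equation}
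In particular, $h_{X,m}$ is non-decreasing in $m$, has period $p^{m-1}$, and has mean
\begin{equation}\label{hmean}
(1+p^{-1}+\dots+p^{1-m})\rk X.
\end{equation}
It is supported on $\Lambda$, because all levels lie in $\Lambda$.

For $r=0$, part (i) of the next lemma was conjectured by Hesselholt \cite{Hes} and proved by Hogadi and Pisolkar \cite{HP,HPII}. We need all rational $r$, so we give a proof.

\begin{lemma}\label{H90lem}
\begin{enumerate}[(i)]
\item We have $H^1(P,W^{\ge r})=0$ for all $r\in\Q$.
\item Let $w\in W_m(L)$ and $\rho\in\Q$ satisfy $v_m(\sigma w-w)\ge\rho$ for all $\sigma\in P$. Then there is $w_1\in W_m(K')$ with $v_m(w-w_1)\ge\rho-\delta/p^{m-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $B_L$ be the ring of series $\sum b_i\eps^i\in L[\![\eps]\!]$ for which $v(b_i)-ir$ is bounded below, and define $B_{K'}$ likewise. These numbers lie in a discrete set. So a non-zero series has a Weierstrass degree, namely the first index at which the minimum is attained. This degree is additive, and Weierstrass division shows that $B_{K'}$ is a Euclidean domain. Since $B_L=B_{K'}\otimes_{K'}L$, Galois descent embeds $H^1(P,B_L^\times)$ in $\Pic B_{K'}=0$.

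The units of $B_L$ are the series of degree $0$. Hence $B_L^\times=L^\times\times U_r$, where $U_r$ consists of the series with $b_0=1$ and $v(b_i)\ge ir$ for all $i$. The Artin-Hasse exponential $E$ gives an equivariant isomorphism
\begin{equation}\label{AH}
\prod_{i\ge1,\ p\nmid i}W^{\ge ir}\to U_r,\qquad (a^{(i)})_i\mapsto\prod_{i,j}E\big(a^{(i)}_j\eps^{ip^j}\big).
\end{equation}
Thus $W^{\ge r}$ is a direct summand of the $P$-module $B_L^\times$.

(ii) Let $Z$ be the lattice of functions $P\to\Z_p$ modulo constants. Normalising functions to vanish at $1$ identifies $(Z\otimes W_m(L))^P$ with the group of cocycles $P\to W_m(L)$, compatibly with $v_m$. By Lemma \ref{liftlem}(i) for $L/K'$, the cocycle $\sigma w-w$ lifts to a cocycle with values in $W^{\ge\rho'}$, where $\rho':=\rho-\delta/p^{m-1}$. By (i), this lift is $\sigma w_2-w_2$ for some $w_2\in W^{\ge\rho'}$. Take $w_1:=w-w_2$.
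\end{proof}

For tori, the case $d=1$ of the following is in essence de Shalit's description of the Lie algebra \cite[Proposition A1.7]{CY}.

\begin{proposition}\label{Lieprop}
Let $G$ be a semiabelian variety with potentially ordinary reduction, and let $Y$ be the dual of $X(G)$. Then $\Lie G=C_1(Y)$, and $\Lie\mathscr{G}(d)=\{\nu\ge0\}$ for all $d$ prime to $p$. In particular, $\mu_G=\mu_Y$.
\end{proposition}
\begin{proof}
Let $G$ have semiabelian reduction over $L$, with Néron lft-model $\mathscr{G}_L$. The formal group of $\mathscr{G}_L$ is $Y\otimes\widehat{\mathbf{G}}_{\mathrm{m}}$, so $\Lie G=(Y\otimes L)^\Gamma$. Its curves, that is, the points of $\mathscr{G}_L(\Og_L[\![\eps]\!])$ which are trivial at $\eps=0$, form the group $Y\otimes U_0$. By (\ref{AH}) and Lemma \ref{liftlem}(iii), the tangent vectors of the $\Gamma$-invariant curves form exactly the set $\{\nu\ge0\}$.

Every element of $\Lie\mathscr{G}$ is tangent to a curve in $\mathscr{G}(\Og_K[\![\eps]\!])$, by smoothness, and hence to an invariant curve in $\mathscr{G}_L$. Conversely, an invariant curve is a point of $\Res_{\Og_L/\Og_K}\mathscr{G}_L$ over $R:=\Og_K[\![\eps]\!]$ whose restriction to $R[1/t]$ lies in $G$. The extension $\Og_K\subseteq R_{(t)}$ has ramification index one and separable residue extension. By \cite[Chapter 10.1, Proposition 3]{BLR}, the point therefore extends to a map to $\mathscr{G}$ away from the closed point of $\Spec R$. The morphism $\mathscr{G}\to\Res_{\Og_L/\Og_K}\mathscr{G}_L$ is a composition of dilatations and a closed immersion \cite[Chapter 10.1, Proposition 4]{BLR}, hence affine. As $R$ is normal of dimension two, the map extends to all of $\Spec R$. So the tangent vector lies in $\Lie\mathscr{G}$, which settles the case $d=1$.

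Now apply this over $K(d)$. The norm $\nu$ formed over $K(d)$ is $\Gal(K(d)/K)$-invariant. Averaging lifts over this group shows that it restricts to the norm $\nu$ formed over $K$, so it is the extension of the latter. The last claim is Lemma \ref{normlem}.
\end{proof}

\section{Secondary leading terms}\label{pairingsec}

Until further notice, $X\ne0$ is a lattice with $X^P=0$. We write $Y$ for its dual and $\langle\,,\rangle$ for the pairing between $Y\otimes W(L)$ and $X\otimes W(L)$. Note that $p\mid e$ and $Y^P=0$. By Lemma \ref{wittlem}(i), we have
\begin{equation}\label{noleading}
(X\otimes\cW_r)^P=0\qquad\text{and}\qquad (Y\otimes W^{\ge r})^P\subseteq Y\otimes W^{>r}
\end{equation}
for all $r\in\Lambda[1/p]$. For $r\in\Lambda$, we define a pairing
$$\kappa_r\colon (Y\otimes W^{\ge r})^P\times H^1(P,X\otimes\cW_{-r})\to W(k)[1/p]/W(k)$$
as follows. Choose $x\in L$ with $v(x)=r$. A class $\xi$ is represented by $[x]^{-1}\xi_0$ for a cocycle $\xi_0\colon P\to X\otimes W(k)$. If $c$ is $P$-invariant, then $\sigma\mapsto\langle c,\xi_0(\sigma)\rangle$ is a cocycle with values in $W^{\ge r}$. By Lemma \ref{H90lem}(i), there are $w\in W^{\ge r}$ and $\alpha\in W(k)$ with
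\begin{equation}\label{kappadef}
\langle c,\xi_0(\sigma)\rangle=\sigma w-w\quad(\sigma\in P),\qquad w\equiv\alpha[x]\bmod W^{>r}.
\end{equation}
We put $\kappa_r(c,\xi):=\alpha/q(r)$.

This does not depend on $w$, by Lemma \ref{wittlem}(ii). If $\xi_0(\sigma)=\sigma\chi-\chi$, we may take $w=\langle c,\chi\rangle$, which lies in $W^{>r}$ by (\ref{noleading}); so the value depends only on the class $\xi$. Changing $x$ multiplies $\xi_0$, $w$ and the leading term of $[x]$ by the same unit of $W(k)$, and leaves $\alpha$ unchanged. Hence $\kappa_r$ is well-defined, $W(k)$-bilinear and $\Gamma$-invariant.

\begin{definition}
Let $N_r$ be the annihilator of $C(Y)^{\ge r}$ in
$$H^1(\Gamma,X\otimes\cW_{-r})=H^1(P,X\otimes\cW_{-r})^{\Gamma/P},$$
and let $\lambda(r)=\lambda_X(r)$ be its length over $W(k)$.
\end{definition}

The length is finite, and multiplication by $[t]$ shows that $\lambda(r+1)=\lambda(r)$.

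\begin{proposition}\label{firstineqprop}
Let $r\in\Lambda$.
\begin{enumerate}[(i)]
\item If $r\notin p\Lambda$, then $\lambda(r)=0$.
\item We have $\lambda(pr)-\lambda(r)\le\mu_Y(r)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Here $q(r)=n$. Let $\xi\in N_r$, with $x$ and $\xi_0$ as above. For $y\in Y$, put $c:=\sum_{\tau\in P}\tau y\otimes[\tau x]$. The sum of the $\Gamma/P$-conjugates of $c$ lies in $C(Y)^{\ge r}$. Since $\xi$ and $\kappa_r$ are $\Gamma$-invariant and $p\nmid[\Gamma:P]$, we get $\kappa_r(c,\xi)=0$. On the other hand, the cocycle relation shows that
$$w:=-\sum_{\tau\in P}\langle\tau y,\xi_0(\tau)\rangle[\tau x]$$
satisfies (\ref{kappadef}). As $\tau^{-1}\xi_0(\tau)=-\xi_0(\tau^{-1})$, we have $\alpha=\langle y,S\rangle$ with $S:=\sum_\tau\xi_0(\tau)$. Thus $n$ divides $\langle y,S\rangle$ for all $y$, so $n$ divides $S$. Finally, $n\xi_0(\sigma)=S-\sigma S$, so $\xi_0$ is a coboundary.

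(ii) The rule $\alpha[x]^{-1}\mapsto F(\alpha)[x^p]^{-1}$ is an equivariant semilinear bijection $\cW_{-r}\to\cW_{-pr}$. We denote the induced bijection on cohomology by $F$. Let $c\in C(Y)^{\ge pr}$. We have $\langle Vc,\xi_0\rangle=V\langle c,F\xi_0\rangle$, so if $w$ solves (\ref{kappadef}) for $(c,F\xi)$, then $Vw$ solves it for $(Vc,\xi)$. Lemma \ref{wittlem}(ii) now gives
$$\kappa_r(Vc,\xi)=F^{-1}\kappa_{pr}(c,F\xi).$$
Here we use that $q(r)=p\,q(pr)$ unless $q(r)=1$, in which case both sides vanish. Hence $F^{-1}N_{pr}$ is the annihilator of $VC(Y)^{\ge pr}$, and in particular it contains $N_r$.

By Lemma \ref{H90lem}(i), the pairing $\kappa_r$ vanishes on $C(Y)^{\ge r'}$ for all $r'>r$. It follows that $F^{-1}N_{pr}/N_r$ embeds in the dual of
$$C(Y)^{\ge r}\Big/\Big(VC(Y)^{\ge pr}+\bigcup_{r'>r}C(Y)^{\ge r'}\Big).$$
The map $c\mapsto c_0$ embeds this quotient in $\gr^r(C_1(Y),\nu)$. Indeed, if $\nu(c_0)>r$, then $c_0$ lifts to some $c'\in C(Y)^{\ge r'}$ with $r'>r$, and $c-c'\in VC(Y)^{\ge pr}$. The inequality follows.
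\end{proof}

The link between $X$ and $Y$ is the following orthogonality relation.

\begin{proposition}\label{orthprop}
For $r\in\Lambda$, the image of $H^1(\Gamma,X\otimes W^{\ge-r})\to H^1(\Gamma,X\otimes\cW_{-r})$ is contained in $N_r$.
\end{proposition}
\begin{proof}
Let $\tilde\xi$ be a cocycle with values in $X\otimes W^{\ge-r}$, and let $c\in C(Y)^{\ge r}$. Choose $x$ with $v(x)=r$. For $\sigma\in P$, write
$$[x]\tilde\xi(\sigma)=\xi_0(\sigma)+\eta(\sigma),\qquad \xi_0(\sigma)\in X\otimes W(k),\quad\eta(\sigma)\in X\otimes W^{>0}.$$
Take $w$ and $\alpha$ as in (\ref{kappadef}). We must show that $q(r)$ divides $\alpha$.

By Lemma \ref{H90lem}(i), we have $\langle c,\tilde\xi(\sigma)\rangle=\sigma u-u$ for some $u\in W^{\ge0}$. After subtracting an element of $W(k)$, we may assume that $u\in W^{>0}$. Then $w':=w-[x]u$ has the same leading term as $w$, and
$$\sigma w'-w'=-\langle c,\eta(\sigma)\rangle-([\sigma x]-[x])\,\sigma u\qquad(\sigma\in P).$$
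By (\ref{noleading}) and Lemma \ref{wittlem}(i), the right-hand side is a finite sum of products $fg$ with $f\in W^{>r}$ and $g\in W^{>0}$. So Lemma \ref{wittlem}(iii) gives $v_m(\sigma w'-w')>r+\delta/p^{m-1}$ for all $\sigma\in P$ once $m$ is large. By Lemma \ref{H90lem}(ii), there is then $w_1\in W_m(K')$ with $v_m(w'-w_1)>r$. Lemma \ref{wittlem}(ii) shows that $\alpha\in q(r)W(k)+p^mW(k)$, and we may take $p^m\ge q(r)$.
\end{proof}

From now on, $X$ is again an arbitrary lattice, with dual $Y$. Let
$$0\to X_0\to X\to X_1\to0$$
be the dual of $0\to Y^P\to Y\to Y/Y^P\to0$. Then $X_0^P=0$, and $P$ acts trivially on $X_1$. We put $\lambda:=\lambda_{X_0}$, with $\lambda:=0$ if $X_0=0$.

\begin{proposition}\label{secondineqprop}
For all $s\in\Lambda$ and $m<\infty$, we have $h_{X,m}(s)\le h_{X_1,m}(s)+\lambda(ps)$.
\end{proposition}
\begin{proof}
Put $\rho:=-s/p^{m-1}$. Let $D$ be the kernel of the map from $\fil_sC_m(X)/\fil_{<s}C_m(X)$ to the corresponding quotient for $X_1$. Taking leading terms embeds $D$ in the $\Gamma$-invariants of the last term of the exact sequence
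$$0\to X_0\otimes\cW_{-ps}\xrightarrow{V^m}X_0\otimes\cW_\rho\to X_0\otimes(\cW_\rho/V^m\cW_{-ps})\to0.$$
The connecting homomorphism is injective by (\ref{noleading}). We thus obtain a semilinear injection $D\to H^1(\Gamma,X_0\otimes\cW_{-ps})$, and it suffices to show that its image lies in $N_{ps}$.

Let $a\in C_m(X)$ represent an element of $D$. Its image $a_1\in C_m(X_1)$ has $v_m(a_1)>\rho$. By Lemma \ref{liftlem}(i), it lifts to $\tilde a_1\in C_\infty(X_1)$ with $v_\infty(\tilde a_1)>\rho$. Using a $\Z_p$-linear splitting of $X\to X_1$, choose $\tilde a\in X\otimes W^{\ge\rho}$ which lifts both $a$ and $\tilde a_1$. Its leading term lies in $X_0\otimes\cW_\rho$. Moreover, $\sigma\tilde a-\tilde a=V^m\tilde\xi(\sigma)$ for a cocycle $\tilde\xi\colon\Gamma\to X_0\otimes W^{\ge-ps}$. The image of $a$ is the class of the leading term of $\tilde\xi$, which lies in $N_{ps}$ by Proposition \ref{orthprop}.
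\end{proof}

\section{The formula for the jumps}

\subsection{Proof of the formula}

We keep the notation $X$, $Y$, $X_0$, $X_1$ and $\lambda$ from the end of Section \ref{pairingsec}.

\begin{proposition}\label{countprop}
The function $\mu_Y$ is supported on $\Lambda$, and for $r\in\Lambda$ we have
$$\mu_Y(r)=\mu_{Y^P}(r)+\lambda(pr)-\lambda(r).$$
Moreover, $\sum_{r\in\Lambda/\Z}\lambda(r)=(\rk X_0)/(p-1)$.
\end{proposition}
\begin{proof}
Suppose first that $X=X_0\ne0$. Put $g:=\rk X$ and $\Sigma:=\sum_{r\in\Lambda/\Z}\lambda(r)$. Multiplication by $p$ on $\Lambda/\Z$ is $p$-to-one onto $p\Lambda/\Z$. So Proposition \ref{firstineqprop}(i) gives $\sum_{s\in\Lambda/\Z}\lambda(ps)=p\Sigma$. Take means in Proposition \ref{secondineqprop} and let $m\to\infty$. By (\ref{hmean}), we get $pg/(p-1)\le p\Sigma$. Together with Proposition \ref{firstineqprop}(ii), this yields
$$g\le(p-1)\Sigma=\sum_{r\in\Lambda/\Z}\big(\lambda(pr)-\lambda(r)\big)\le\sum_{r\in\Lambda/\Z}\mu_Y(r)\le\sum_{r\in\R/\Z}\mu_Y(r)=g.$$
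All the inequalities are therefore equalities, term by term. This proves the claims in this case.

In general, consider the exact sequence $0\to C_1(Y^P)\to C_1(Y)\to C_1(Y/Y^P)\to0$. On the first term we have $\nu=v$ by Lemma \ref{liftlem}(ii), while $\nu\le v$ on the second. So the first norm is the restriction of the second. By Lemma \ref{H90lem}(i), we have $H^1(\Gamma,Y^P\otimes W^{\ge r})=0$ for $r\in\Q$. Hence $C(Y)^{\ge r}\to C(Y/Y^P)^{\ge r}$ is surjective for all such $r$, and the third norm is the quotient norm. It follows that $\mu_Y=\mu_{Y^P}+\mu_{Y/Y^P}$, and the first case applies to the last summand.
\end{proof}

\begin{theorem}\label{wittthm}
Let $X$ be a lattice with dual $Y$, and let $s>0$. If $p^m>e(s+\delta)$, then
$$h_X(s)=h_{X,m}(s)=\sum_{i\ge0}\mu_Y(s/p^i).$$
\end{theorem}
\begin{proof}
Call the right-hand side $H(s)$. By Proposition \ref{countprop}, this sum is finite and $H$ is supported on $\Lambda$. We may therefore assume that $s\in\Lambda$.

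We first show that $h_{X,m'}(s)\le H(s)$ for all $m'$. The group $\Gamma/P$ has order prime to $p$. So $\gr^{-r}(C_1(X_1),v)=(X_1\otimes\gr^{-r}(K',v))^{\Gamma/P}$ is dual to $\gr^r(C_1(Y^P),v)$. By (\ref{hsum}) and Lemma \ref{liftlem}(ii), we get $h_{X_1,m'}(s)\le\sum_{i\ge0}\mu_{Y^P}(s/p^i)$. By Propositions \ref{countprop} and \ref{firstineqprop}(i), the sum $\sum_{i\ge0}(\mu_Y-\mu_{Y^P})(s/p^i)$ telescopes to $\lambda(ps)$. The inequality now follows from Proposition \ref{secondineqprop}.

We have $\sum_{0<r\le R}\mu_Y(r)=R\rk X+O(1)$, and this sum vanishes for $R<1/e$. Hence the mean of $H$ is $\frac{p}{p-1}\rk X$. By (\ref{hmean}), the functions $H-h_{X,m'}$ are non-negative on $(0,\infty)$ and their means tend to $0$ as $m'\to\infty$.

Now fix $s$ and $m$ as in the statement, and let $s'\in s+p^m\Z$ be positive. We claim that the summands with $i>m$ in (\ref{hsum}) vanish at $s'$. Otherwise there are $i>m$ and $u\in C_1(X)$ with $-s'=p^{i-1}\nu_i(u)$. Proposition \ref{countprop}, with the roles of $X$ and $Y$ exchanged, shows that $\nu(u)\in\Lambda$. By Lemma \ref{liftlem}(ii), the number $\beta:=p^{i-1}(\nu_i(u)-\nu(u))$ lies in $[0,\delta]$. We obtain $s'+\beta=-p^{i-1}\nu(u)\in p^m\Lambda$, and so $s+\beta\in p^m\Lambda$. This is impossible, because
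$$0<s+\beta\le s+\delta<p^m/e.$$

Since $h_{X,m}$ has period $p^{m-1}$, the claim gives $h_{X,m'}(s')=h_{X,m}(s)$ for all $m'\ge m$. In particular $h_X(s)=h_{X,m}(s)$. We also have $H(s')=H(s)$: the terms with $i<m$ agree by periodicity, and the others vanish because $s,s'\notin p^m\Lambda$. Thus, for all $m'\ge m$, the function $H-h_{X,m'}$ takes the constant value $H(s)-h_X(s)$ on an arithmetic progression with difference $p^m$. As the means tend to $0$, this value is $0$.
\end{proof}

\begin{theorem}\label{mainthm}
Let $G$ be a semiabelian variety over $K$ with potentially ordinary reduction, and put $X:=X(G)$. Then $\mu_G(s)=h_X(s)-h_X(s/p)$ for all $s>0$.
\end{theorem}
\begin{proof}
The right-hand side is $\mu_Y(s)$ by Theorem \ref{wittthm}, and $\mu_Y=\mu_G$ by Proposition \ref{Lieprop}.
\end{proof}

\subsection{Multinorm tori}

In practice it suffices to exhibit enough invariant vectors, since Proposition \ref{countprop} tells us when all jumps have been found. We illustrate this for $K=k(\!(t)\!)$. Let $\theta_1,\dots,\theta_N\in k$ be linearly independent over $\F_p$, and put $L_i:=K(z_i)$ with $z_i^p-z_i=\theta_i/t$. The compositum $L$ has Galois group $\Gamma=(\Z/p\Z)^N$. Every non-trivial character of $\Gamma$ has Swan conductor $1$, so the ramification filtration does not depend on the $\theta_i$.

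Let $S\subseteq\Gm^N$ be a subtorus such that no coordinate vanishes identically on the image of $X_\ast(S)$ in $\F_p^N$. Consider the torus
$$T:=\Big\{(y_i)\in\prod_i\Res_{L_i/K}\Gm:\ (N_{L_i/K}\,y_i)_i\in S\Big\}.$$
Its character lattice, as a $\Gamma$-module, does not depend on the $\theta_i$ either. Let $\rho_j$ be the dimension of the span in $k^N$ of the vectors $(\theta_i^{p^l}w_i)_i$ with $0\le l<j$ and $w\in X_\ast(S)$. Put $d_j:=\rho_j-\rho_{j-1}$.

\begin{proposition}\label{multinormprop}
The jumps of $T$ are the following, for $j\ge1$: the element $p^{-j}$ with multiplicity $d_j-d_{j+1}$, and the elements $p^{-j}+i/p$ for $1\le i\le p-1$, each with multiplicity $d_j$.
\end{proposition}
\begin{proof}
The lattice $Y$ consists of the tuples $(y_i)\in\bigoplus_i\Z_p[\Gal(L_i/K)]$ whose vector $w$ of augmentations lies in $X_\ast(S)\otimes\Z_p$. For $\alpha\in k^N$, define $a_\alpha\in C_1(X)=\Hom_\Gamma(Y,L)$ by $a_\alpha((y_i)):=\sum_i\alpha_i\,y_i(z_i)$. Modulo $k$, this value is $\sum_i\alpha_iw_iz_i$. For every $j$ we have
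$$z_i=\sum_{l=1}^j(\theta_i/t)^{p^{-l}}+z_i^{p^{-j}},\qquad v\big(z_i^{p^{-j}}\big)=-p^{-j-1}.$$
Let $A_j$ be the space of $\alpha$ with $\sum_i\alpha_iw_i\theta_i^{p^{-l}}=0$ for all $w$ and all $1\le l\le j$. It has dimension $N-\rho_j$. The displayed expansion shows that $\alpha\mapsto a_\alpha$ embeds $A_{j-1}/A_j$ in $\fil_{p^{-j}}/\fil_{<p^{-j}}$, so $h_X(p^{-j})\ge d_j$. The Moore matrix $(\theta_i^{p^{-l}})_{1\le i,l\le N}$ is invertible. By the assumption on $S$, this gives $A_N=0$, so $\sum_jd_j=N$.

The lattice $Y^P$ is trivial of rank $\dim S=d_1$, and $\rk X_0=N(p-1)$. By Theorem \ref{wittthm} and Proposition \ref{countprop}, we have $h_X(p^{-j})=\lambda(p^{1-j})$ and $\sum_{r\in\Lambda/\Z}\lambda(r)=N$. Hence $\lambda(p^{1-j})=d_j$, and $\lambda$ vanishes on all other classes. Substituting this into Proposition \ref{countprop} gives the result.
\end{proof}

\begin{example}
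Let $p\ge5$ and $N=4$, and let $X_\ast(S)$ be spanned by $(1,1,1,1)$ and $(1,2,3,4)$. Then $\rho_2$ is the rank of the $4\times4$ matrix with rows $(1,\,i,\,\theta_i^{p-1},\,i\theta_i^{p-1})$. Its determinant is a non-zero polynomial in the $\theta_i$, as one sees by setting $\theta_i^{p-1}=i^2$. So for general $\theta_i$ we have $d_1=d_2=2$, and all jumps of $T$ lie in $p^{-2}\Z/\Z$.

Now take $\theta_i^{p-1}=\tau+i$ with $\tau\in k$. By Kummer theory over $k(\tau)$, these $\theta_i$ are linearly independent over $\F_p$ for all but finitely many values of $\tau$. Here $\rho_2\le3$, so $T$ has a jump whose denominator is divisible by $p^3$. The $\Gamma$-module $X^\ast(T)$ and the ramification filtration of $\Gamma$ therefore do not determine the jumps.
\end{example}

\section{Depth and Tate-Nakayama duality}

\subsection{The congruence filtration}

Let $T$ be a torus over $K$. For positive $r=i/d\in\Z_{(p)}$, put
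$$T(K)_r:=T(K)\cap\ker\big(\mathscr{T}(d)(\Og_{K(d)})\to\mathscr{T}(d)(\Og_{K(d)}/t^{i/d})\big).$$
For $r\le1$, this is the preimage of Edixhoven's filtration. It does not depend on the choice of $d$, because a Néron model is a closed subgroup of the Weil restriction of the Néron model over a tame extension (\cite[Theorem 4.2]{Ed}, \cite[Section 4]{HNII}). For real $r\ge0$, let $T(K)_{r+}$ be the union of the $T(K)_{r'}$ with $r'>r$.

The congruence subgroups of $\mathscr{T}(d)(\Og_{K(d)})$ are uniquely $d$-divisible, so taking $\Gal(K(d)/K)$-invariants commutes with passing to their successive quotients. Proposition \ref{Lieprop} then gives
\begin{equation}\label{graded}
T(K)_{i/d}/T(K)_{(i+1)/d}=\{\nu\ge i/d\}/\{\nu\ge(i+1)/d\},
\end{equation}
where $\nu$ is the norm on $\Lie T$.

\subsection{The residue symbol}

Let $E=\kappa(\!(t)\!)$ with $\kappa$ perfect of characteristic $p$, and fix $m$. Put $A_E:=W_m(\kappa)(\!(t)\!)$. A finite Galois extension $L/E$ with residue field $\kappa_L$ lifts uniquely to a finite étale $A_E$-algebra $A_L\cong W_m(\kappa_L)(\!(z)\!)$. The last ghost component of a lift defines an equivariant ring homomorphism
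$$W_m(L)\to A_L,\qquad b\mapsto\hat b:=\sum_ip^i\,\tilde b_i^{\,p^{m-1-i}}.$$
For $y\in L^\times$ with lift $\tilde y\in A_L^\times$, put $[b,y)_L:=\res(\hat b\dlog\tilde y)\in W_m(\kappa_L)$. Up to a power of Frobenius, this is Witt's residue vector \cite{Witt}. It does not depend on $\tilde y$, and it vanishes if $\lev b<0$. If $\kappa$ is finite, its trace to $\Z/p^m\Z$ is the value at $y$ of the Artin-Schreier-Witt character of $b$.

Now let $T$ be a torus over $E$ split by $L$, put $X:=X^\ast(T)\otimes\Z_p$, and form $C_m(X)$ over $E$. Let $\tilde T$ be the torus over $A_E$ which lifts $T$. For $a\in C_m(X)$ and a point $\tilde x$ of $\tilde T$ over an $A_E$-algebra $R$, the form $\langle\hat a,\dlog\tilde x\rangle$ on $R\otimes_{A_E}A_L$ is Galois-invariant. It therefore descends to an element of $\Omega^1_{R/W_m(\kappa)}$, functorially in $R$. For $x\in T(E)$ with lift $\tilde x\in\tilde T(A_E)$, put
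$$[a,x):=\res\langle\hat a,\dlog\tilde x\rangle\in W_m(\kappa).$$

\begin{lemma}\label{symbollem}
\begin{enumerate}[(i)]
\item The symbol $[a,x)$ is well-defined and additive in both variables.
\item If $\kappa$ is algebraically closed and $\lev a<0$, then $[a,x)=0$ for all $x$.
\item If $\kappa$ is finite, then the cup product $\psi_a\cup x\in\operatorname{Br}E=\Q/\Z$ equals $p^{-m}\Tr[a,x)$, up to a universal sign.
\end{enumerate}
\end{lemma}
\begin{proof}
By Galois descent and induction on $m$, we can write $a=\Tr_{L/E}b$ with $b\in X\otimes W_m(L)$. Residues commute with traces, so $[a,x)=\Tr_{\kappa_L/\kappa}[b,x)_L$. This proves (i). It also proves (iii), because $\psi_a$ is the corestriction of $\psi_b$. In (ii), the norm $T(L)\to T(E)$ is surjective, since the kernel of $\Res_{L/E}T_L\to T$ is a torus and so has trivial $H^1$ \cite[Lemma 4.3]{Chai}. If $x$ is the norm of $y$, then $[a,x)=[a,y)_L=0$.
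\end{proof}

\begin{proposition}\label{schwarzprop}
Let $T$ be a torus over $K=k(\!(t)\!)$ and let $r\ge0$. If $\lev a\le r$ and $x\in T(K)_{r+}$, then $[a,x)=0$.
\end{proposition}
\begin{proof}
Passing to $K(d)$ multiplies the symbol by $d$. After renormalising the valuation, we may thus assume that $x$ is trivial in $\mathscr{T}(\Og_K/t^i)$ for a positive integer $i>\lev a$. Using formal coordinates on $\mathscr{T}$, choose $x(\eps)\in\mathscr{T}(\Og_K[\![\eps]\!])$ with $x(0)=1$ and $x(t^i)=x$. Lift its generic fibre to a point $\tilde x(\eps)$ of $\tilde T$ over $W_m(k)[\![t,\eps]\!][1/t]$, and expand
$$\langle\hat a,\dlog\tilde x(\eps)\rangle=\sum_{\alpha\gg-\infty}\ \sum_{\beta\ge0}t^\alpha\eps^\beta\,(c_{\alpha,\beta}\dlog t+c'_{\alpha,\beta}\dlog\eps).$$
The coefficients lie in $W_m(k)$, and $c'_{\alpha,0}=0$. Then
$$[a,x)=\sum_{\beta\ge0}(c_{-i\beta,\beta}+i\,c'_{-i\beta,\beta}).$$
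The term with $\beta=0$ is $[a,1)=0$. We show that the term for a given $\beta\ge1$ vanishes too.

Choose $\gamma\in i+p^m\Z_{(p)}$ positive and so small that $\Delta:=(i-\gamma)\beta>\lev a$. Take $d$ with $d\gamma\in\Z$. Since $\Delta\in p^m\Z_{(p)}$, the element $a':=[t^{\Delta/p^{m-1}}]a$ is defined over $K(d)$. It has negative level, and $\widehat{a'}=t^\Delta\hat a$. For $u\in k^\times$, Lemma \ref{symbollem}(ii) over $K(d)$ gives
$$0=[a',x(ut^\gamma))=d\sum_{\alpha'+\gamma\beta'=-\Delta}(c_{\alpha',\beta'}+\gamma\,c'_{\alpha',\beta'})[u]^{\beta'}.$$
This is a polynomial in $[u]$ which vanishes for all $u$, so its coefficients vanish. As $\gamma\equiv i$ modulo $p^m$, the coefficient of $[u]^\beta$ is $d(c_{-i\beta,\beta}+i\,c'_{-i\beta,\beta})$.
\end{proof}

\subsection{Preservation of depth}

Let $T$ be a torus over $K_0=\F_q(\!(t)\!)$. Let $K$ be the completion of the maximal unramified extension $K_0^{\mathrm{ur}}$, and put $T(K_0)_{r+}:=T(K_0)\cap T(K)_{r+}$. Let $\mathcal{C}$ be the direct limit along $V$ of the groups $C_m(X)$ formed over $K_0$. The twisted Artin-Schreier-Witt sequence shows that $a\mapsto\psi_a$ induces an isomorphism
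$$\mathcal{C}/(F-1)\mathcal{C}\cong H^1(K_0,X\otimes\Q_p/\Z_p)=H^2(K_0,X^\ast(T))[p^\infty].$$
Here $F$ raises all components to the $p$-th power. Hence
\begin{equation}\label{Flevel}
\lev(Fb-b)=p\lev b\qquad\text{whenever }\lev b>0.
\end{equation}

\begin{theorem}\label{depththm}
For every $r\ge0$, the annihilator of $T(K_0)_{r+}$ in $H^2(K_0,X^\ast(T))[p^\infty]$ is the image of $\fil_r\mathcal{C}$.
\end{theorem}
\begin{proof}
Write $\chi_a$ for the character $x\mapsto\psi_a\cup x$ of $T(K_0)$, and $K_f$ for the unramified extension of $K_0$ of degree $f$. By Lemma \ref{symbollem}(iii) and Proposition \ref{schwarzprop}, we obtain a homomorphism
$$\Psi\colon\fil_r\mathcal{C}/\fil_0\mathcal{C}\to\Hom\big(T(K_0)_{0+}/T(K_0)_{r+},\Q/\Z\big).$$

\emph{Step 1: if $\chi_a$ is trivial on $T(K_0)_{0+}$, then $a\in(F-1)\mathcal{C}+\fil_0\mathcal{C}$.}
Let $\mathscr{T}$ be the Néron lft-model over $\Og_{K_0}$ and $\Phi$ its group of components. The positive steps of Edixhoven's filtration are connected and unipotent, and the multiplicity of the jump $0$ is the toric rank of $\mathscr{T}^0_k$ \cite[Proposition 6.11]{OV}. So $\mathscr{T}^0(\Og_K)/T(K)_{0+}$ is the group of $k$-points of a torus, and $\mathscr{T}^0(\Og_{K_0})/T(K_0)_{0+}$ has order prime to $p$. Hence $\chi_a$ factors through $T(K_0)/\mathscr{T}^0(\Og_{K_0})=\Phi(\F_q)$.

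Let $p^m$ annihilate $\chi_a$, let $\Phi$ become constant over $\F_{q^{f_0}}$, and put $f:=p^mf_0$. The norm $\Phi(\F_{q^f})\to\Phi(\F_q)$ has image in $p^m\Phi(\F_q)$. So $\chi_a$ vanishes on norms from $T(K_f)$, which means that the restriction of $\psi_a$ to $K_f$ annihilates $T(K_f)$. By Tate-Nakayama duality \cite[Chapter I, Corollary 2.4]{Milne}, this restriction is zero. Thus $a=(F-1)b$ with $b$ defined over $K_f$. By (\ref{Flevel}), the class of $b$ modulo $\fil_0$ is $\Gal(K_f/K_0)$-invariant. Galois descent along $W(\F_q)\subseteq W(\F_{q^f})$ gives $b_0\in\mathcal{C}$ with $b-b_0\in\fil_0$. Then $a-(F-1)b_0\in\fil_0\mathcal{C}$.

\emph{Step 2: $\Psi$ is surjective.}
The trace from a splitting field onto $C_m(X)$ is continuous and surjective. So $C_m(X)$ formed over $K_0^{\mathrm{ur}}$ is dense in $C_m(X)$ formed over $K$, and the two have the same graded pieces. By Galois descent, $\fil_s\mathcal{C}/\fil_{<s}\mathcal{C}$ has $q^{h_X(s)}$ elements for $s>0$, where $h_X$ is formed over $K$. By Step 1 and (\ref{Flevel}), the kernel of $\Psi$ lies in the image of $\fil_{r/p}\mathcal{C}/\fil_0\mathcal{C}$ under $F-1$. Theorem \ref{mainthm} therefore gives
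$$\log_q\#\operatorname{im}\Psi\ \ge\sum_{0<s\le r}\big(h_X(s)-h_X(s/p)\big)=\sum_{0<s\le r}\mu_{T_K}(s).$$
On the other hand, the Frobenius of $K/K_0$ acts semilinearly and bijectively on the $k$-vector spaces (\ref{graded}). Frobenius minus the identity is surjective on each of them, and hence on $T(K)_{r'}$ for all $r'$, by completeness. Taking invariants, we see that the last sum equals $\log_q\#\big(T(K_0)_{0+}/T(K_0)_{r+}\big)$. So $\Psi$ is surjective.

\emph{Step 3.} We have seen that $\fil_r\mathcal{C}$ annihilates $T(K_0)_{r+}$. Conversely, suppose that $\psi_a$ does. By Step 2, there is $a'\in\fil_r\mathcal{C}$ such that $\chi_a$ and $\chi_{a'}$ agree on $T(K_0)_{0+}$. By Step 1, we have $a\in a'+\fil_0\mathcal{C}+(F-1)\mathcal{C}$, so $\psi_a$ lies in the image of $\fil_r\mathcal{C}$.
\end{proof}

\section{Jumps of some unipotent groups}

Let $K=k(\!(t)\!)$. The dual Galois module determines a unirational wound unipotent group only up to relative perfection \cite[Proposition 6.13]{OV}, so a group has to be chosen before one can speak of its jumps. By \cite[Chapitre VI, \S5]{Oes}, the group $U:=(\Res_{K^{1/p}/K}\Gm)/\Gm$ is isomorphic to the subgroup
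$$x_0=\sum_{i=0}^{p-1}t^ix_i^p$$
of $\mathbf{G}_{\mathrm{a}}^p$. For a finite-dimensional continuous Galois representation $H$ over $\F_p$, let $G_H$ be the Galois twist $\underline{\Hom}_{\F_p}(H,U)$ of $U^{\dim H}$. Put $M:=(H\otimes K^{\sep})^{\Gal(K^{\sep}/K)}$, so that $h_H(s)=\dim_k\gr^{-s}(M,v)$. For trivial $H$, the following result is contained in \cite[Section 8.3]{OV}.

\begin{theorem}\label{unipthm}
We have $\mu_{G_H}(s)=h_H(ps)-h_H(s)$ for all $s\in\R$.
\end{theorem}
\begin{proof}
Let $M'$ be $M$ with $x\in K$ acting through $x^p$, and give it the norm $v/p$. The Frobenius of $K^{\sep}$ induces a $K$-linear isometric embedding $\varphi\colon M\to M'$. For a $K$-algebra $R$ and a $K$-linear map $f\colon M'\to R$, put
$$f^\sharp(u):=\sum_{i=0}^{p-1}t^if(t^{-i}u)^p.$$
The $i$-th summand depends only on $i$ modulo $p$. Hence $f^\sharp\colon M\to R$ is $K$-linear, and over $K(d)$ one may replace $t$ by $t^{1/d}$ in its definition. We have
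$$G_H(R)=\{f: f\circ\varphi=f^\sharp\}.$$
Indeed, by Galois descent it suffices to see this for $H=\F_p$, where one takes $x_i=f(t^{-i})$.

Write $M_{>c}:=\{u\in M: v(u)>c\}$. Let $\mathscr{G}$ be the $\Og_K$-group scheme of linear forms $f$ on the lattice $M_{>-p}\subseteq M'$ such that $f\circ\varphi=f^\sharp$ on $M_{>-1}$. The linear part of these equations is restriction along $\varphi\colon M_{>-1}\to M_{>-p}$. This map is a split injection, because $\varphi(u)\in t^pM_{>-p}=M_{>0}$ implies $u\in M_{>0}=tM_{>-1}$. So $\mathscr{G}$ is a smooth model of $G_H$.

For a linear form $f\colon M'\to K$, let $\nu(f):=\min_{u\ne0}\big(v(f(u))-v(u)/p\big)$ be the dual norm. The form $f$ is integral on $M_{>-p}$ if and only if $\nu(f)\ge0$. Now let $f\in G_H(K)$ be non-zero, and let $u$ attain the minimum. The non-zero summands of $f^\sharp(u)$ have distinct valuations modulo $p$, so
$$v(u)+\nu(f)\le v(f(\varphi u))=v(f^\sharp(u))\le p\,v(f(u))=v(u)+p\,\nu(f).$$
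Thus $\nu(f)\ge0$, and $\mathscr{G}(\Og_K)=G_H(K)$. By \cite[Chapter 7.1, Theorem 1]{BLR}, $\mathscr{G}$ is the Néron model.

Its Lie algebra is the set $\{\nu\ge0\}$ in the dual of $M'/\varphi M$. The same holds over each $K(d)$. The norms on $M$ and $M'$ formed over $K(d)$ are Galois-invariant, so they are the extensions of those formed over $K$, and the same is then true for $\nu$. Lemma \ref{normlem} gives
$$\mu_{G_H}(s)=\dim_k\gr^{-s}(M',v/p)-\dim_k\gr^{-s}(M,v)=h_H(ps)-h_H(s),$$
as claimed.
\end{proof}

\end{document}
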